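\documentclass[a4paper,USenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amssymb,amsmath}

\title{Operator Precedence Inclusion with Unrestricted Stacks}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Operator Precedence Inclusion with Unrestricted Stacks}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Formal languages and automata theory}
\keywords{operator precedence languages, context-free languages, language inclusion}

\newcommand{\A}{\mathcal{A}}
\newcommand{\fpush}{\mathsf{push}}
\newcommand{\fshift}{\mathsf{shift}}
\newcommand{\fpop}{\mathsf{pop}}

\begin{document}
\maketitle

\begin{abstract}
Inclusion between operator precedence languages (OPLs) is decidable because one precedence matrix dictates the stack operations of both automata.
We determine when this restriction can be dropped.
Fix an OPL $K$, which describes the admissible inputs, and let letters carry labels from a finite set with at least two elements.
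We prove that the inclusion of arbitrary context-free languages in labeled operator precedence subsets of $K$ is decidable if and only if $K$ does not \emph{slip}.
Here $K$ slips if it contains the words $ux^mwy^nv$ for all $m\ge n$, or for all $m\le n$, where the parser matches copies of $x$ with copies of $y$.
The restriction can be dropped on both sides if and only if $K$ has no infinite regular subset, and then every labeled context-free subset of $K$ is effectively an OPL.
Both conditions are decidable from an automaton for $K$.
This extends classical theorems on parenthesis languages to all precedence matrices and shows exactly where the extension ends.
The key step is algebraic: $K$ does not slip if and only if the parser transfers a bounded amount of information across every family of interchangeable factors.
As a consequence, one can decide whether an unambiguous grammar generates a given OPL that does not slip.
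\end{abstract}

\section{Introduction}

A recursive program and a context-free specification each use a stack, and two independent stacks can simulate a Turing machine.
The usual way to obtain a decidable inclusion problem is to make the two stacks move together.
Visibly pushdown automata achieve this with a partition of the alphabet~\cite{AM04}.
Operator precedence automata (OPAs) achieve it with a matrix of precedence relations~\cite{Floyd63,LMPP15}, and they recognize a larger class, the operator precedence languages (OPLs).
Henzinger, Kebis, Mazzocchi, and Sara\c{c} gave a syntactic congruence and an antichain inclusion algorithm for this class~\cite{HKMS23}.
They raised the question of how far the restrictions on stack operations can be relaxed before inclusion becomes undecidable.

The question matters because a program need not respect the structure of its specification.
A program that prints arithmetic expressions may open a parenthesis in one procedure and close it in another, or print the two ends of a sum in the same call.
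Its output is context-free, but its derivation trees are unrelated to the precedence of the operators.
The same difficulty arises for two OPLs with conflicting matrices.

In this paper, we remove the restriction altogether, first for the left-hand automaton and then for both, and we characterize the cases in which inclusion stays decidable.
The parameter is an OPL $K$ that contains all specifications of interest, for example the syntax of a programming language.
Letters may carry labels, such as procedure names, that do not affect the precedences.
Every OPL $K$ falls into exactly one of three cases.
\begin{enumerate}
\item $K$ has no infinite regular subset.
Then both automata may use their stacks freely, and inclusion is decidable.
\item $K$ has an infinite regular subset but does not slip.
Then inclusion is decidable for an arbitrary pushdown automaton on the left and an OPA on the right.
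It is undecidable for an arbitrary pushdown automaton on the right.
\item $K$ slips.
Then inclusion is undecidable already for linear grammars on the left and one fixed OPA on the right.
\end{enumerate}
The case to which $K$ belongs is computable.
Fully parenthesized expressions are in the first case, and ordinary arithmetic expressions are in the second.
Traces in which an exception discards any number of pending calls are in the third.

The main difficulty lies in the second case.
For parenthesis languages, the stack height is a sum of letter weights, and counting bounds the number of unmatched parentheses that a nonterminal can produce.
For a general matrix there are no such weights, since the number of symbols that a letter pops depends on the stack contents.
Moreover, a nonterminal may leave unboundedly many symbols on the stack, to be popped at once by a single letter.
We use instead that the words of one nonterminal are interchangeable.
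If their interaction with the surrounding text is unbounded, we combine a context from one derivation with a much longer factor from another, and Ramsey's theorem extracts a slip from the result.

\subparagraph*{Overview.}
Section~2 recalls OPLs and their parser.
Section~3 states the classification, characterizes slips algebraically, and shows that the classification is effective.
Section~4 gives the inclusion algorithms and the matching undecidability results.
Section~5 discusses what remains open.
The proofs are in the appendix.

\subparagraph*{Related Work.}
McNaughton~\cite{McN67} and Knuth~\cite{Knuth67} showed that parenthesis languages have a decidable equivalence problem.
Knuth also converted arbitrary grammars for such languages into parenthesis grammars, and our first case extends this conversion to OPLs.
Berstel and Boasson~\cite{BB02} decided inclusion in Dyck languages.
Minamide and Tozawa~\cite{MT06,TM07} decided the inclusion of context-free languages in regular hedge languages, which are the well-matched visibly pushdown languages up to encoding.
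Greibach and Friedman~\cite{GF80} treated superdeterministic automata, where the change in stack height is determined by the state and the input.
Tsukada and Kobayashi~\cite{TK12} gave a type-based procedure that covers both results under a boundedness condition on the use of the stack.
These sufficient conditions are the closest predecessors of our second case.
On the negative side, inclusion is undecidable between simple deterministic languages~\cite{Fri76}, and for a context-free language in a visibly pushdown language~\cite{FRRST18}.
To our knowledge, no necessary and sufficient condition was known for OPLs.

Several of our tools are borrowed.
The absence of infinite regular subsets is the classical IRS condition~\cite{Gre75}.
Families of interchangeable factors underlie the syntactic concept lattice~\cite{Clark15}.
The locality of precedence parsing is the basis of parallel parsers~\cite{BCMP13}, and bottom-up evaluation of precedence structures is studied in~\cite{Pra26}.
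Reducing questions about several stacks to graphs of bounded treewidth is the method of Madhusudan and Parlato~\cite{MP11}.

\section{Operator Precedence Languages}

\subsection{Precedence Relations and Comparisons}

An \emph{operator precedence alphabet} is a finite alphabet $\Sigma$ in which every ordered pair of letters satisfies exactly one of $a\lessdot b$, $a\doteq b$, and $a\gtrdot b$.
We add two sentinels $\vdash$ and $\dashv$, with ${\vdash}\lessdot a$ and $a\gtrdot{\dashv}$ for all $a\in\Sigma$.

For a word $z=z_1\cdots z_n$, let $z_0={\vdash}$ and $z_{n+1}={\dashv}$.
The \emph{parser} keeps a stack of positions, which initially holds $0$, and a current position, which is initially $1$.
Each move \emph{compares} the top position $i$ with the current position $j$.
\begin{itemize}
\item If $z_i\lessdot z_j$, the parser pushes $j$ and advances to $j+1$.
\item If $z_i\doteq z_j$, it replaces $i$ by $j$ and advances to $j+1$. This move is a \emph{shift}.
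\item If $z_i\gtrdot z_j$, it pops $i$.
\end{itemize}
Pushes and shifts \emph{consume} $j$, while shifts and pops \emph{remove} $i$.
The parser stops when $i=0$ and $j=n+1$.
The pairs $(i,j)$ of its moves are the \emph{comparisons} of $z$, which we regard as edges of a graph.
A \emph{block} is a maximal sequence of positions in which each one replaces its predecessor.

Parsing is \emph{local}: the comparisons between two positions of a factor $w$ depend on $w$ alone.
Indeed, while $w$ is read, a move whose top position lies in $w$ is determined by letters of $w$.
When the stack holds no position of $w$, the current position is eventually consumed, whatever the context, and it is then the only position of $w$ on the stack.

\begin{definition}[rank]
Let $w\neq\varepsilon$.
A comparison of $uwv$ \emph{leaves} $w$ if exactly one of its positions lies in $w$.
The \emph{rank} of $(u,w,v)$ is the largest number of pairwise disjoint comparisons that leave $w$.
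\end{definition}

\subsection{Automata and Evaluators}

An OPA~\cite{LMPP15} has a finite set of states $Q$, initial and final states $I,F\subseteq Q$, and transition relations $\delta_{\fpush},\delta_{\fshift}\subseteq Q\times\Sigma\times Q$ and $\delta_{\fpop}\subseteq Q\times Q\times Q$.
It follows the moves of the parser.
A push stores the current state on the stack, a shift keeps the stored state, and a pop transition reads the stored state.
A word is accepted if some run leads from $I$ to $F$.
The accepted languages are the OPLs.

We use a deterministic bottom-up form of OPAs.

\begin{definition}[evaluator]
An \emph{evaluator} consists of a finite set $H$, an element $1\in H$, a set $H_F\subseteq H$, and functions $\fpush\colon H\times\Sigma\to H$, $\fshift\colon H^2\times\Sigma\to H$, and $\fpop\colon H^2\to H$.
It follows the parser, gives a value in $H$ to each consumed position, and keeps a register $r$, which is initially $1$.
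Let $b$ be the current letter and $s$ the value of the top position.
A push assigns the value $\fpush(r,b)$, a shift assigns the value $\fshift(s,r,b)$, and both reset the register to $1$.
A pop sets the register to $\fpop(s,r)$.
The word is accepted if the final register is in $H_F$.
\end{definition}

\begin{proposition}\label{prop:eval}
From an OPA one can compute an evaluator with the same language.
\end{proposition}

\subsection{Known Results}

Two positions $i<j$, other than $(0,n+1)$, are compared exactly when they are adjacent or delimit a chain in the sense of~\cite{LMPP15}.
The logical characterization of OPLs can therefore be stated as follows.

\begin{theorem}[from~\cite{LMPP15}]\label{thm:mso}
A language is an OPL if and only if it is definable in monadic second-order logic (MSO) with the letters, the order of positions, and the comparison relation.
Both translations are effective, and emptiness of OPAs is decidable.
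\end{theorem}

\begin{theorem}[from~\cite{CE12}]\label{thm:courcelle}
Given $k$ and an MSO sentence that may quantify over sets of vertices and sets of edges, it is decidable whether the sentence holds in some finite labeled graph of treewidth at most $k$.
\end{theorem}

\begin{theorem}[from~\cite{Sem73}]\label{thm:semenov}
Given unambiguous context-free grammars $G_1,G_2$ with $L(G_1)\subseteq L(G_2)$, it is decidable whether $L(G_1)=L(G_2)$.
\end{theorem}

\section{A Classification of Operator Precedence Languages}

Let $\Gamma$ be a nonempty finite set of \emph{labels}.
The alphabet $\Sigma\times\Gamma$ inherits the precedences of $\Sigma$.
For $K\subseteq\Sigma^*$, let $K_\Gamma$ be the set of all words over $\Sigma\times\Gamma$ whose projection to $\Sigma$ is in $K$.

\begin{definition}[tight and slipping languages]
A language $K$ is \emph{tight} if it has no infinite regular subset.
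It \emph{slips} if there are words $u,x,w,y,v$ such that
\begin{enumerate}
\item $ux^mwy^nv\in K$ for all $m\ge n\ge0$, or for all $n\ge m\ge0$; and
\item the largest number of pairwise disjoint comparisons of $x^nwy^n$ between its prefix $x^n$ and its suffix $y^n$ is unbounded as $n$ grows.
\end{enumerate}
\end{definition}

A language that slips contains $ux^*wv$ or $uwy^*v$ with $x,y\neq\varepsilon$, so it is not tight.

\begin{example}
Consider calls $c$, returns $r$, and throws $t$, where $c\lessdot c$, $c\doteq r$, $c\gtrdot t$, and $r$ takes precedence over every letter.
The language $\{c^nr^n\mid n\ge0\}$ is tight.
Its union with $c^*t$ is not tight, but does not slip.
The language $\{c^mr^nt\mid m\ge n\}$ slips.
\end{example}

\begin{example}
The arithmetic expressions over $0$, $1$, $+$, $\times$, and parentheses, with the usual precedences, are not tight, since they include $1(+1)^*$.
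They do not slip.
The first condition forces $x$ to have as many opening as closing parentheses, so the nesting depth $\delta$ after $ux^n$ does not depend on $n$.
At that point the stack holds at most $3(\delta+1)$ letters, and every comparison between $x^n$ and $y^n$ involves one of them.
For the same reason, no well-matched visibly pushdown language slips.
\end{example}

Our main result is the following.
The grammars in it are arbitrary and need not respect any precedence matrix.

\begin{theorem}\label{thm:main}
Let $K$ be an OPL and let $|\Gamma|\ge2$.
\begin{enumerate}
\item The problem whether $L(G)\subseteq L(\A)$, for a context-free grammar $G$ and an OPA $\A$ with $L(\A)\subseteq K_\Gamma$, is decidable if and only if $K$ does not slip.
\item The problem whether $L(G)\subseteq L(G')$, for context-free grammars $G,G'$ with $L(G')\subseteq K_\Gamma$, is decidable if and only if $K$ is tight.
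\item Given an OPA for $K$, it is decidable whether $K$ slips and whether $K$ is tight.
\end{enumerate}
\end{theorem}

This section proves the third item, and Section~4 proves the first two.
Throughout this section we fix an evaluator for $K$.

\subsection{Parsing across a Cut}

When a word is cut into a prefix and a suffix, the two parts interact through a finite automaton with two tapes.
One tape lists the stack left by the prefix.
The other lists the positions of the suffix that inspect this stack.

\begin{definition}[entries and items]
A nonempty word $t$ \emph{realizes the entry} $(a',a,s)$ if the evaluator, started with top letter $a'$ and register $1$, consumes $t$ without removing that top position, and then has exactly one position above it, with letter $a$ and value $s$.

A word $t$ with first letter $b$ \emph{realizes the item} $(b,\varphi,b')$, where $\varphi\colon H\to H$, if the following holds for every $s\in H$.
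Started just after consuming $b$ with value $s$, the evaluator consumes the rest of $t$ without popping the block of $b$.
Then, with current letter $b'$, it pops everything down to and including that block, which leaves $\varphi(s)$ in the register.
\end{definition}

The \emph{letter} of this entry is $a$, and its position is the last one of $t$.
The letter of this item is $b$, and its position is the first one of $t$.
There are finitely many realizable entries and items, and they can be computed by emptiness tests for pushdown automata.
For an item, one runs the evaluator on all $s$ in parallel, which is possible because the moves do not depend on the values.

A sequence of realizable entries, possibly followed by $\vdash$, is \emph{well formed} if the component $a'$ of each entry is the letter of the next symbol, if there is one.
An \emph{entry list} is a well-formed sequence that ends with $\vdash$.
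Well-formed sequences of items and \emph{item lists} are defined in the same way, with $b'$ and $\dashv$.

\begin{definition}[zip]
The \emph{zip} of an entry list and an item list starts with register $r=1$.
Let $a$ be the letter of the head of the entry list and $b$ that of the head of the item list.
Let $s$ and $\varphi$ be the value and the function of these heads.
\begin{itemize}
\item If $a\gtrdot b$, the zip deletes the entry and sets $r$ to $\fpop(s,r)$.
\item If $a\lessdot b$, it deletes the item and sets $r$ to $\varphi(\fpush(r,b))$.
\item If $a\doteq b$, it deletes both and sets $r$ to $\varphi(\fshift(s,r,b))$.
\end{itemize}
It stops when only the sentinels remain, and it accepts if $r\in H_F$.
\end{definition}

\begin{lemma}\label{lem:cut}
Every word $p$ has an entry list $\sigma(p)$, and every word $q$ has an item list $\tau(q)$, with the following properties.
\begin{enumerate}
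\item Given an item list, any concatenation of words realizing its items has this item list.
The same holds for entry lists, with the words concatenated in reverse order.
\item The moves of the zip of $\sigma(p)$ and $\tau(q)$ are exactly the comparisons of $pq$ between a position of ${\vdash}p$ and a position of $q{\dashv}$.
The zip accepts if and only if $pq\in K$.
\item Let $w\ne\varepsilon$.
The entries of $\sigma(uw)$ with positions in $w$, except the last of them, form a prefix $\sigma^\circ(w)$ that does not depend on $u$.
The items of $\tau(wv)$ with positions in $w$, except the last of them, form a prefix $\tau^\circ(w)$ that does not depend on $v$.
\end{enumerate}
\end{lemma}

The zip treats its two lists symmetrically.
From now on, $\lambda$ and $\mu$ denote an entry list and an item list in either order, and $(\lambda,\mu,r)$ denotes a configuration of their zip.

A letter or sentinel $c$ \emph{absorbs} a segment $\xi$ of $\lambda$ if a head of $\mu$ with letter $c$ lets the zip delete all of $\xi$ without deleting that head.
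In this case $e_c(\xi)\colon H\to H$ is the resulting change of the register, and otherwise $e_c(\xi)$ is undefined.
The tuple $e(\xi)=(e_c(\xi))_c$ is the \emph{effect} of $\xi$.
The map $e$ is a morphism into a finite monoid.

\subsection{From Rectangles to Slips}

\begin{definition}[rectangle]
A \emph{rectangle} of $K$ consists of a set $C$ of pairs of words and a set $W$ of nonempty words such that $uwv\in K$ for all $(u,v)\in C$ and $w\in W$.
It is \emph{bounded} if the ranks of these triples $(u,w,v)$ are bounded.
\end{definition}

We connect rectangles and slips through finite witnesses.

\begin{definition}[slip pattern]
A \emph{slip pattern} consists of two lists $\lambda'\xi\lambda''$ and $\mu'\mu''$ whose zip accepts, and a segment $\eta$ of the same kind as $\mu'\mu''$, such that the following holds.
\begin{description}
\item[(P1)] The segments $\xi$ and $\eta$ are nonempty.
Both $\xi$ and $\lambda''$ begin with the same symbol $\alpha$, both $\eta$ and $\mu''$ begin with the same symbol $\beta$, and $\eta\beta$ is well formed.
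\item[(P2)] The zip of the two lists reaches $(\xi\lambda'',\mu'',r)$ for some $r$.
Started from $(\xi\alpha,\eta\beta,r)$, the zip reaches $(\alpha,\beta,r)$.
\item[(P3)] When the zip of the two lists has just deleted the last symbol of $\xi$, its register $r'$ and the letter $c$ of the head of the other list satisfy $e_c(\xi)(r')=r'$.
\end{description}
\end{definition}

Thus $\xi$ can be matched against $\eta$ any number of times, and afterwards it can be absorbed any number of times.
The boundary between these two uses is free to move.

\begin{lemma}\label{lem:pump}
If there is a slip pattern, then $K$ slips with words $u,x,w,y,v$ that have the following property.
In each word $ux^mwy^nv$ of the slip, number the copies of $x$ and of $y$ outwards from $w$.
Let $p_i$ be the last position of the $i$-th $x$, and let $q_i$ be the first position of the $i$-th $y$.
Then the comparisons among the $p_i$ and $q_i$ with odd indices are exactly the pairs $(p_i,q_i)$ with $i\le\min(m,n)$ and $i$ odd.
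\end{lemma}

The next lemma is the core of the paper.

\begin{lemma}\label{lem:ramsey}
If $K$ has an unbounded rectangle, then there is a slip pattern.
\end{lemma}

Roughly, we take triples of growing rank whose zips agree on longer and longer initial parts.
We then place a factor of very large rank into a context that is short by comparison.
The context follows the common part for a while, but it is too short to keep up, so it must eventually absorb a segment.
The factor's own context supplies the segment $\eta$ that matches it instead.

\begin{theorem}\label{thm:char}
For an OPL $K$, the following are equivalent: (1) $K$ slips, (2) $K$ has an unbounded rectangle, (3) there is a slip pattern.
These conditions are decidable.
\end{theorem}

\subsection{Tight Languages}

A word is \emph{$d$-bounded} if each position, including the sentinels, occurs in at most $d$ comparisons, and each block has at most $d$ positions.

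\begin{lemma}\label{lem:dist}
Suppose that all words of $K$ are $d$-bounded, and let $uwv\in K$ with $w\neq\varepsilon$.
Then the first and last positions of $w$ are joined by a path of at most $2d^2(|uv|+2)$ comparisons, all inside $w$.
\end{lemma}

\begin{lemma}\label{lem:tight}
One can compute a number $d$ such that $K$ is tight if and only if all words of $K$ are $d$-bounded.
Hence tightness is decidable.
\end{lemma}

\begin{example}
Let $a$ and $b$ yield precedence to $a$ and $b$, and let $\bar a$ and $\bar b$ take precedence over every letter.
Let $a\doteq\bar a$, $b\doteq\bar b$, $a\gtrdot\bar b$, and $b\lessdot\bar a$.
By Theorem~\ref{thm:mso} and the proof of Lemma~\ref{lem:tight}, the $d$-bounded words form a tight OPL for each $d$.
The number of symbols removed by $\bar a$ or $\bar b$ depends on the stack, so no weighting of the letters determines the stack height.
\end{example}

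\section{Inclusion Checking without a Common Stack}

\subsection{Arbitrary Grammars against Operator Precedence Automata}

Let $G$ be a context-free grammar and $\A$ an OPA.
We test the empty word separately and assume that $G$ is in Chomsky normal form without useless nonterminals.
We identify the leaves of a derivation tree with the positions of its word.

\begin{definition}[overlay]
An \emph{overlay} is a derivation tree of $G$, together with the two sentinels and the comparisons made in some initial part of the parse of its word.
It is \emph{complete} if it has all comparisons of the word.
Its \emph{width} is the largest number of pairwise disjoint comparisons in it that leave the factor below a single node.
\end{definition}

\begin{lemma}\label{lem:overlay}
Given $G$, $\A$, and $k$, one can decide whether some overlay has width exactly $k$.
One can also decide whether some complete overlay of width at most $k$ has a word outside $L(\A)$.
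\end{lemma}

\begin{figure}[ht]
\fbox{\parbox{0.96\linewidth}{
\textbf{Input:} a context-free grammar $G$ and an OPA $\A$.\\
\textbf{For} $k=0,1,2,\ldots$ \textbf{do}
\begin{enumerate}
\item If some complete overlay of width at most $k$ has a word outside $L(\A)$, return \texttt{no}.
\item If no overlay has width exactly $k+1$, return \texttt{yes}.
\end{enumerate}}}
\caption{Inclusion algorithm.}\label{algo}
\end{figure}

The algorithm is given in Figure~\ref{algo}.
It needs no bound on the width in advance.
Adding one comparison raises the width by at most one, so the incomplete overlays reveal when all widths have been seen.
If the inclusion holds, the algorithm terminates because each nonterminal defines a rectangle.

\begin{theorem}\label{thm:algo}
The answers of the algorithm in Figure~\ref{algo} are correct.
It terminates whenever $L(\A)\subseteq K_\Gamma$ for some OPL $K$ that does not slip.
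\end{theorem}

The theorem also holds for $|\Gamma|=1$, that is, without labels.
Every OPL is effectively a deterministic context-free language, so it has an unambiguous grammar.
With Theorem~\ref{thm:semenov} we obtain the following.

\begin{corollary}
Let $K$ be an OPL that does not slip.
It is decidable whether a given pushdown automaton, in particular an OPA over any other matrix, accepts only words of $K$.
It is also decidable whether a given unambiguous grammar generates exactly $K$.
\end{corollary}

\subsection{Arbitrary Grammars on Both Sides}

Inside a tight language, Lemma~\ref{lem:dist} keeps the two ends of every derived factor close together in the graph of comparisons.
An OPA can therefore guess a derivation tree and check it.

\begin{theorem}\label{thm:knuth}
Let $K$ be a tight OPL.
From an OPA for $K$ and a context-free grammar $G'$ with $L(G')\subseteq K_\Gamma$, one can compute an OPA for $L(G')$.
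Hence $L(G)\subseteq L(G')$ is decidable for every context-free grammar $G$.
\end{theorem}

The hypothesis $L(G')\subseteq K_\Gamma$ can itself be checked by Theorem~\ref{thm:algo}.

\subsection{Undecidability}

The following theorem completes the proof of Theorem~\ref{thm:main}.
For its first item, a grammar uses the slip to produce copies of $x$ and $y$ at different rates, while the OPA compares them at equal rates.

\begin{theorem}\label{thm:undec}
Let $K$ be an OPL and let $|\Gamma|\ge2$.
\begin{enumerate}
\item If $K$ slips, there is an OPL $S\subseteq K_\Gamma$ such that $L(G)\subseteq S$ is undecidable for linear grammars $G$ with $L(G)\subseteq K_\Gamma$.
\item If $K$ is not tight, there is a regular language $R\subseteq K_\Gamma$ such that $R\subseteq L(G')$ is undecidable for context-free grammars $G'$ with $L(G')\subseteq K_\Gamma$.
\end{enumerate}
\end{theorem}

\section{Conclusion}

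We determined, for every OPL $K$, which of the two automata in an inclusion problem over labeled subsets of $K$ has to follow the precedence matrix.
The answer is neither, only the right-hand one, or both, and it can be computed from $K$.

The result has three limits.
First, the undecidability proofs use one bit of information per letter.
We do not classify individual unlabeled specifications, and inclusion in a particular slipping language, such as $\Sigma^*$, can of course be decidable.
Second, termination rests on Ramsey's theorem, and we prove no complexity bound.
The problem is already \textsc{2ExpTime}-hard for regular hedge languages~\cite{TM07}.
Third, we decide equivalence with an unambiguous grammar only for OPLs that do not slip.
Whether this is decidable for all OPLs is a special case of the equivalence problem for unambiguous grammars, and we leave it open.

\newpage
\appendix

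\section{Omitted Proofs}

\paragraph*{Proposition~\ref{prop:eval}}
\proofsubparagraph*{Statement.}
Every OPA effectively has an equivalent evaluator.

\begin{proof}
Registers are subsets of $Q^2$, and $1$ is the identity relation.
A register relates the state just after the top position was consumed to the current state.
The value of a position is a subset of $Q^3$.
It relates the state just after the position below was consumed, the stored state, and the state just after the position itself was consumed.
Position $0$ counts as consumed at the start of the run.
The following functions maintain this meaning:
\begin{align*}
\fpush(r,b)&=\{(q_0,p,q)\mid (q_0,p)\in r,\ (p,b,q)\in\delta_{\fpush}\},\\
\fshift(s,r,b)&=\{(q_0,p,q'')\mid (q_0,p,q)\in s,\ (q,q')\in r,\ (q',b,q'')\in\delta_{\fshift}\},\\
\fpop(s,r)&=\{(q_0,q'')\mid (q_0,p,q)\in s,\ (q,q')\in r,\ (q',p,q'')\in\delta_{\fpop}\}.
\end{align*}
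Let $H$ be the disjoint union of the two sorts, extend the functions arbitrarily, and let $H_F$ consist of the registers that meet $I\times F$.
\end{proof}

\paragraph*{Lemma~\ref{lem:cut}}
\proofsubparagraph*{Statement.}
Prefixes have entry lists, suffixes have item lists, and their zip describes the parse across the cut.

\begin{proof}
Let $0=i_0<\dots<i_k=|p|$ be the stack just after $p$ is consumed.
Position $i_{l-1}$ stays on the stack while the positions $i_{l-1}+1,\dots,i_l$ are consumed, and $i_l$ is placed directly above it.
So the factor on these positions realizes an entry.
Let $\sigma(p)$ list these entries from the top down, followed by $\vdash$.

Let $j_1<\dots<j_m$ be the positions of $q{\dashv}$ that are current at some moment when the stack holds no position of $q$.
By locality they depend on $q$ alone.
The first is the first position of $q{\dashv}$, and the last is the sentinel.
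When $j_l$ is consumed, it is the only position of $q$ on the stack, and its block is popped while $j_{l+1}$ is current.
So the factor from $j_l$ to $j_{l+1}-1$ realizes an item.
Let $\tau(q)$ list these items in order, followed by $\dashv$.

Conversely, run the parser on a concatenation of realizing words.
By well-formedness, each word meets the neighboring letter that its entry or item prescribes, so induction on the list gives the first claim.

For the second claim, start at the cut, where the register is $1$.
A pop that compares $i_l$ with $j_{l'}$ is the first kind of zip move.
A push or shift that compares them is followed by moves inside $q{\dashv}$ until the block of $j_{l'}$ is popped, and $\varphi$ summarizes these moves.
This gives the other two kinds.

For the third claim, locality shows that the positions of $w$ that carry entries or items depend on $w$ alone.
An entry or item is determined by its realizing word and its neighboring letter.
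Both lie in $w$, except for the last entry and the last item.
\end{proof}

\paragraph*{Lemma~\ref{lem:pump}}
\proofsubparagraph*{Statement.}
A slip pattern yields a slip in which, for odd indices, $p_i$ is compared with $q_i$ and no other two of these positions are compared.

\begin{proof}
For $n,j\ge0$, consider the sequences
\[
\lambda'\,\xi^{n}\,\xi\,\xi^{j}\,\lambda''\qquad\text{and}\qquad\mu'\,\eta^{n}\,\mu''.
\]
They are lists by (P1).
By (P1) and (P2), their zip deletes $\lambda'$ and $\mu'$ and reaches register $r$.
It then deletes the $n$ copies of $\xi$ and $\eta$ in pairs, returning to $r$ after each pair.
It deletes the next copy of $\xi$ exactly as the original zip does, and it reaches register $r'$ with the same remainder of $\mu''$.
By (P3), it then absorbs $\xi^j$ without changing the register.
The rest coincides with the original zip, so the pair is accepted.

Fix a realizing word for each entry and item, and write $[\zeta]$ for the word that Lemma~\ref{lem:cut} associates with a segment $\zeta$, ignoring sentinels.
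If $\xi$ consists of entries, put
\[
u=[\lambda''][\xi],\quad x=[\xi],\quad w=[\lambda'][\mu'],\quad y=[\eta],\quad v=[\mu''].
\]
Then $ux^mwy^nv\in K$ for all $m\ge n$.
If $\xi$ consists of items, put
\[
u=[\mu''],\quad x=[\eta],\quad w=[\mu'][\lambda'],\quad y=[\xi],\quad v=[\xi][\lambda''].
\]
Then $ux^mwy^nv\in K$ for all $m\le n$.

In both cases, $p_i$ and $q_i$ are the positions of the first symbols of the $i$-th copies of the two segments.
For every $i\le\min(m,n)+1$, the zip passes through a configuration whose heads are these two symbols, where $\mu''$ serves as one further copy of $\eta$.
So $p_i$ is compared with $q_i$ for $i\le\min(m,n)$.
Since the heads only move forward, $p_i$ is not compared with $q_{i'}$ when $|i-i'|\ge2$.

Finally, the positions of two entries of one list can be compared only if the entries are adjacent, since a position is compared only with those it removes and the one it is pushed on.
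The same holds for items, since the block of an item is popped while the next item is current.
Two distinct $p_i$ with odd indices are not adjacent in their list, and neither are two such $q_i$.
\end{proof}

\paragraph*{Lemma~\ref{lem:ramsey}}
\proofsubparagraph*{Statement.}
An unbounded rectangle yields a slip pattern.

\begin{proof}
Divide a zip into \emph{phases}, numbered from $0$.
A phase is a maximal run of $\gtrdot$-moves, a maximal run of $\lessdot$-moves, or a single $\doteq$-move.
All comparisons of one phase share a position.
Any two consecutive phases delete symbols from both lists.
The \emph{start data} of a phase are the register and the two head symbols at its beginning.

\subparagraph*{Choosing the zips.}
Let $(C,W)$ be an unbounded rectangle, and consider one of its triples $(u,w,v)$.
By Lemma~\ref{lem:cut}, a comparison that leaves $w$ is a move of the zip at the cut before $w$ or at the cut after $w$.
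So the rank is at most $2$ plus the number of phases of these two zips that begin with a head in $\tau^\circ(w)$ or $\sigma^\circ(w)$, respectively.
This number is therefore unbounded at one of the two cuts, which we fix.

For triples $(u_k,w_k,v_k)$ of the rectangle, let $Z_k$ be the zip at that cut.
If it is the cut after $w_k$, put $\lambda_k=\sigma^\circ(w_k)$ and $\mu_k=\tau(v_k)$.
Otherwise put $\lambda_k=\tau^\circ(w_k)$ and $\mu_k=\sigma(u_k)$.
Start data and effects range over finite sets.
By a diagonal argument, we can choose the triples, start data $D_0,D_1,\dots$, and effects $E_0,E_1,\dots$ so that the following holds for every $k$.
\begin{itemize}
\item For $j\le k$, phase $j$ of $Z_k$ begins with a head in $\lambda_k$ and has start data $D_j$.
\item For $j<k$, the segment of $\lambda_k$ deleted in phase $j$ has effect $E_j$.
\end{itemize}

\subparagraph*{Crossing two zips.}
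For $k\le l$, let $Z_{l,k}$ be the zip of $u_kw_lv_k$ at the fixed cut.
It accepts because $(C,W)$ is a rectangle.
One of its lists is $\mu_k$, and the other begins with $\lambda_l$.

We claim that, for $j\le k$, phase $j$ of $Z_{l,k}$ has start data $D_j$, begins at the same place of $\lambda_l$ as in $Z_l$, and begins at the same place of $\mu_k$ as in $Z_k$.
This is clear for $j=0$.
Suppose it holds for some $j<k$.
The start data determine the kind of the phase, so this kind is the same in all three zips.
A phase that deletes only from $\lambda_l$ depends only on that list, the register, and the other head.
It therefore proceeds as in $Z_l$, while $\mu_k$ moves in neither $Z_k$ nor $Z_{l,k}$.
Symmetrically, a phase that deletes only from $\mu_k$ proceeds as in $Z_k$.
A $\doteq$-move depends on the start data alone.
In each case the claim follows for $j+1$.

\subparagraph*{Finding the pattern.}
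Color each pair $i<j$ with $(D_i,E_i\cdots E_{j-1})$.
By Ramsey's theorem, there is an infinite set $J$, without two consecutive numbers, all of whose pairs have the same color $(D,E)$.
Any three elements of $J$ show that $E$ is idempotent.
Let $D$ consist of the register $r$, the head $\alpha$ on the side of $\lambda$, and the head $\beta$ on the side of $\mu$.

Choose $k=j_0\in J$, let $N$ be the length of $\mu_k$, choose further elements $j_0<j_1<\dots<j_N$ of $J$, and put $l=j_N$.
Let $X_i$ and $Y_i$ be the segments of $\lambda_l$ and $\mu_l$ that $Z_l$ deletes in phases $j_{i-1},\dots,j_i-1$.
They are nonempty, and $e(X_i)=E$.
Each $X_i$ begins with $\alpha$ and is followed by $\alpha$.
Each $Y_i$ begins with $\beta$ and is followed by $\beta$.

By the claim, $Z_{l,k}$ reaches the beginning of $X_1$ with register $r$ and with a remainder $\mu''$ of $\mu_k$ that begins with $\beta$.
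It goes on to delete $X_1,\dots,X_N$.
Divide these moves into $N$ consecutive intervals, the $i$-th ending with the move that deletes the last symbol of $X_i$.
At most $N-1$ moves delete a symbol of $\mu_k$, since the sentinel is never deleted.
So some interval, say the $i$-th, has no such move.
In that interval, the letter $c$ of the head of $\mu_k$ absorbs $X_i$.
The register $r'$ at the end of the interval is in the image of $e_c(X_i)$.
This function is idempotent, so it fixes $r'$.

Put $\xi=X_1\cdots X_i$ and $\eta=Y_1\cdots Y_i$, and take the two lists of $Z_{l,k}$.
Then (P1) holds.
The first part of (P2) holds by the claim, and phases $j_0,\dots,j_i-1$ of $Z_l$ give the second part.
Finally, $e(\xi)=E=e(X_i)$, which gives (P3).
\end{proof}

\paragraph*{Theorem~\ref{thm:char}}
\proofsubparagraph*{Statement.}
Slips, unbounded rectangles, and slip patterns exist together, and their existence is decidable.

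\begin{proof}
Lemmas~\ref{lem:ramsey} and~\ref{lem:pump} give (2)$\Rightarrow$(3)$\Rightarrow$(1).
For (1)$\Rightarrow$(2), suppose that $K$ slips for $m\ge n$; the other case is symmetric.
The contexts $(ux^n,y^nv)$ with $n\ge0$ and the factors $x^jw$ with $j\ge1$ form a rectangle.
By locality, the comparisons of $x^nwy^n$ between $x^n$ and $y^n$ also occur in $ux^n\cdot x^nw\cdot y^nv$, where they leave the factor $x^nw$.
So the rectangle is unbounded.

To decide (3), try all choices of the kind of $\xi$ and of $\alpha,\beta,r,r',c$.
Well-formedness is a regular property, and the zip is a two-tape finite automaton.
Hence the pairs $(\xi,\eta)$ such that $\xi$ begins with $\alpha$, $\eta$ begins with $\beta$, $\eta\beta$ is well formed, and $(\xi\alpha,\eta\beta,r)$ leads to $(\alpha,\beta,r)$ form an effectively rational relation.
Project it to the first component and intersect with the regular condition $e_c(\xi)(r')=r'$.
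This gives a regular language $R$.

It remains to look for two lists with an accepting zip that reaches heads $\alpha,\beta$ with register $r$, then deletes a segment $\xi\in R$ that is followed by $\alpha$, and at that moment has register $r'$ and other head letter $c$.
This is the nonemptiness problem of a nondeterministic two-tape automaton, which is decidable.
\end{proof}

\paragraph*{Lemma~\ref{lem:dist}}
\proofsubparagraph*{Statement.}
In a $d$-bounded word $uwv$, a path of at most $2d^2(|uv|+2)$ comparisons inside $w$ joins the two ends of $w$.

\begin{proof}
Consider the items of $\tau(wv)$ and the entries of $\sigma(uw)$ whose positions lie in $w$.
Each of these positions is compared with one of the $|uv|+2$ positions outside $w$.
So there are at most $M=d(|uv|+2)$ of each kind.
The first item is at the first position of $w$, and the first entry is at its last position.

Two consecutive items are joined by the shifts in the block of the earlier one, followed by the pop of that block.
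Two consecutive entries are joined by the push that starts the block of the upper one, followed by shifts in that block.
Each of these paths has length at most $d$ and lies in $w$.
The block of the last item is not popped inside $w$, so the last entry belongs to it, and fewer than $d$ shifts join the two.
The total length is at most $2(M-1)d+d\le2Md$.
\end{proof}

\paragraph*{Lemma~\ref{lem:tight}}
\proofsubparagraph*{Statement.}
For a computable $d$, the language $K$ is tight if and only if all its words are $d$-bounded.

\begin{proof}
Let $N$ be $|H|$ times the total number of realizable entries and items, and put $d=2N+2+|\Sigma||H|$.
A language has an infinite regular subset if and only if it contains some $ux^*v$ with $x\ne\varepsilon$.

Let $K$ be tight and $z\in K$.
Suppose that a zip of $z$ has more than $N$ consecutive moves that delete from one list only.
Two of them have the same head and the same register.
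The segment between these heads can be repeated any number of times, and the lists remain well formed and accepted.
By Lemma~\ref{lem:cut}, this gives $ux^*v\subseteq K$, a contradiction.
Applied to the cuts just before and just after a position, this shows that the position is compared with at most $N+1$ earlier and at most $N+1$ later positions.

Next, suppose that a block has more than $|\Sigma||H|$ positions.
Two of them have the same letter and the same value.
Just after they are consumed, the stacks carry the same letters and values, and both registers are $1$.
The factor between them can be repeated, which is again a contradiction.
So $z$ is $d$-bounded.

Conversely, suppose that all words of $K$ are $d$-bounded and that $ux^*v\subseteq K$ with $x\ne\varepsilon$.
By Lemma~\ref{lem:dist} and locality, in $ux^nv$ the last positions of all $n$ copies of $x$ lie within distance $2d^2(|uv|+2)$ of the first position of $x^n$.
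For large $n$, this is impossible in a graph of degree at most $d$.

Being $d$-bounded is expressible in MSO.
By Theorem~\ref{thm:mso}, one can decide whether $K$ contains a word that is not $d$-bounded.
\end{proof}

\paragraph*{Lemma~\ref{lem:overlay}}
\proofsubparagraph*{Statement.}
The two tests on overlays are decidable.

\begin{proof}
We bound the treewidth and express both tests in MSO.
Theorem~\ref{thm:courcelle} then applies.

\subparagraph*{Treewidth.}
Consider an overlay of width at most $k$.
The \emph{owner} of a pop is the removed position, and the owner of a push or shift is the consumed position.
The other position of the comparison is its \emph{hub}.
Each position owns at most two comparisons.

Suppose that the comparisons leaving the factor below some node have $h$ distinct hubs, and select one such comparison for each hub.
Each position lies on at most three selected comparisons, so each selected comparison meets at most four others.
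A greedy choice gives $h/5$ disjoint ones, and hence $h\le5k$.

We use the derivation tree as the decomposition tree.
The bag of a node contains the node, its parent, both sentinels, and the hub of every comparison between two leaves whose connecting path passes through the node.
Such a comparison leaves the factor of one of the two children, or the node itself if it is a leaf.
So each bag has at most $10k+4$ elements.
Every edge is covered, and the bags containing a position form a union of paths that start at its leaf.
Thus the treewidth is at most $10k+3$.

\subparagraph*{Definability.}
Derivation trees are MSO-definable, and so is the order of their leaves.
Order pairs of positions by letting $(i,j)$ precede $(i',j')$ if $j<j'$, or if $j=j'$ and $i>i'$.
The letters of a pair say whether it consumes $j$ and whether it removes $i$.
A set of pairs other than $(0,n+1)$ is an initial part of the parse if and only if each of its pairs $(i,j)$ satisfies two conditions:
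\begin{itemize}
\item $j$ is the least positive position that no earlier pair consumes;
\item $i$ is the greatest position below $j$ that no earlier pair removes.
\end{itemize}
This follows by induction along the order.
The overlay is complete if all positions $1,\dots,n$ are removed.
For fixed $k$, the conditions on the width are expressible as well.

Finally, take an evaluator for $\A$.
A formula guesses a value for each position and the register before and after each comparison.
It checks the initial register, the rule of each move, and the agreement between consecutive comparisons.
The word is outside $L(\A)$ if and only if the last register is outside $H_F$.
\end{proof}

\paragraph*{Theorem~\ref{thm:algo}}
\proofsubparagraph*{Statement.}
The algorithm is correct, and it terminates if $L(\A)\subseteq K_\Gamma$ for an OPL $K$ that does not slip.

\begin{proof}
The answer \texttt{no} comes with a word of $L(G)\setminus L(\A)$.
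Suppose that the answer is \texttt{yes} in round $k$.
An overlay without comparisons has width $0$, and each further comparison raises the width by at most one.
Since no overlay has width $k+1$, all overlays have width at most $k$.
The first test of round $k$ has therefore covered every word of $L(G)$.

If $L(G)\not\subseteq L(\A)$, some complete overlay has a word outside $L(\A)$, and the algorithm stops at the latest when $k$ reaches its width.
Otherwise $L(G)\subseteq K_\Gamma$.
For a nonterminal $X$, consider the pairs $(u,v)$ such that the start symbol derives $uXv$, and the words that $X$ derives.
After erasing the labels, they form a rectangle of $K$, which is bounded by Theorem~\ref{thm:char}.
Labels do not affect comparisons, and there are finitely many nonterminals.
So the widths of all overlays are bounded, and the second test eventually succeeds.
\end{proof}

\paragraph*{Theorem~\ref{thm:knuth}}
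\proofsubparagraph*{Statement.}
If $K$ is tight, every context-free subset of $K_\Gamma$ is effectively an OPL, and inclusion in it is decidable.

\begin{proof}
Treat the empty word separately, and let $G'$ be in Chomsky normal form without useless nonterminals.
Compute $\ell$ such that every nonterminal has a terminal context of length at most $\ell$.
Take $d$ from Lemma~\ref{lem:tight} and put $D=2d^2(\ell+2)$.
By Lemma~\ref{lem:dist} and locality, the first and last positions below any node of any derivation tree are joined by a path of at most $D$ comparisons.

In a $d$-bounded word, such a path is determined by its first position and a sequence in $\{1,\dots,d\}^{\le D}$ that selects, at each step, a neighbor in left-to-right order.
An MSO formula guesses one set of positions for each nonterminal and each such sequence.
These sets describe a set $T$ of triples $(X,i,j)$, where $j$ is the end of the path from $i$.
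The formula requires that $T$ contains $(X_0,1,n)$ for the start symbol $X_0$, and that every $(X,i,j)\in T$ satisfies one of the following:
\begin{itemize}
\item $i=j$ and $X\to z_i$ is a rule;
\item $X\to YZ$ is a rule, and $(Y,i,h),(Z,h+1,j)\in T$ for some $i\le h<j$.
\end{itemize}
By induction on $j-i$, every word that satisfies the formula is in $L(G')$.
Conversely, every derivation tree gives a suitable $T$ by the previous paragraph.
Theorem~\ref{thm:mso} yields an OPA for $L(G')$.
A tight language does not slip, so Theorem~\ref{thm:algo} decides inclusion in the language of this OPA.
\end{proof}

\paragraph*{Theorem~\ref{thm:undec}}
\proofsubparagraph*{Statement.}
A slip makes inclusion in a fixed OPL undecidable, and an infinite regular subset makes inclusion in context-free subsets undecidable.

\begin{proof}
We use two labels and call the positions that carry the second one \emph{marked}.

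\subparagraph*{First item.}
We start from the usual reduction to Post's correspondence problem.
Take a deterministic Turing machine with initial state $q_0$, halting state $q_f$, and blank $\sqcup$, which never moves left from its first cell.
Define tiles $t$ by their pairs $(h(t),g(t))$.
The start tile is $(\#,\#q_0{\sqcup}\#)$, and the final tile is $(q_f,q_f)$.
The other tiles are $(\#,{\sqcup}\#)$, the tile $(c,c)$ for each tape symbol $c$, the tile $(qc,c'q')$ for each right move, and the tiles $(dqc,q'dc')$ for each left move and each tape symbol $d$.
Every tile satisfies $|h(t)|\le|g(t)|$.

Call a sequence of tiles \emph{admissible} if it consists of the start tile, any number of other tiles, and the final tile.
Suppose that $h(\pi)$ is a prefix of $g(\pi)$.
By the length inequality, the same holds for every prefix of $\pi$.
So each tile reads, through $h$, the next symbols of a configuration that has already been written, and it writes, through $g$, the corresponding symbols of the next configuration.
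Hence the machine halts on the empty input if and only if $h(\pi)$ is a prefix of $g(\pi)$ for some admissible $\pi$.
After applying a binary code of fixed length, we may assume that $g$ and $h$ produce bit strings.

Take $u,x,w,y,v$ from Theorem~\ref{thm:char} and Lemma~\ref{lem:pump}, and suppose first that the slip holds for $m\ge n$.
For a bit $c$, let $X_c$ be $x^4$ with only the last position of the $(2c+1)$-th copy from the right marked.
Let $Y_c$ be $y^4$ with only the first position of the $(2c+1)$-th copy from the left marked.
For nonempty bit strings $\gamma,\delta$ with $|\gamma|\ge|\delta|$, put
\[
\langle\gamma,\delta\rangle=u\,X_{\gamma_{|\gamma|}}\cdots X_{\gamma_1}\,w\,Y_{\delta_1}\cdots Y_{\delta_{|\delta|}}\,v\ \in K_\Gamma,
\]
where $u$, $w$, and $v$ are unmarked.
Call a marked position \emph{paired} if it is compared with a marked position.
All marks have odd indices in the sense of Lemma~\ref{lem:pump}.
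So the marks of $X_{\gamma_i}$ and $Y_{\delta_i}$ are compared exactly when $\gamma_i=\delta_i$, and no other two marks are compared.

Let $B$ be the set of words that have a paired position and in which every marked position to the right of a paired one is paired.
If $\delta$ is a prefix of $\gamma$, then $\langle\gamma,\delta\rangle\in B$.
Conversely, if $\langle\gamma,\delta\rangle\in B$, then the mark of some $X_{\gamma_i}$ is paired.
So the marks of all $Y_{\delta_j}$ are paired, and $\delta$ is a prefix of $\gamma$.

The language $S=K_\Gamma\setminus B$ is an OPL by Theorem~\ref{thm:mso}, and it does not depend on the machine.
The words $\langle g(\pi),h(\pi)\rangle$ for admissible $\pi$ are generated by a linear grammar $G$ with one rule per tile, which produces the final tile outermost.
Then $L(G)\subseteq K_\Gamma$, and $L(G)\subseteq S$ if and only if the machine does not halt.
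If the slip holds for $m\le n$, exchange $g$ with $h$ in the grammar, and exchange right with left in the definition of $B$.

\subparagraph*{Second item.}
Let $ux^*v\subseteq K$ with $x\ne\varepsilon$.
Let $x_0$ be $x$ without marks, and let $x_1$ be $x$ with its first position marked.
The map $c_1\cdots c_n\mapsto ux_{c_1}\cdots x_{c_n}v$ is a bijection from $\{0,1\}^*$ onto a regular language $R\subseteq K_\Gamma$, and it effectively preserves context-freeness.
A context-free language over $\{0,1\}$ is universal if and only if its image includes $R$, and universality is undecidable.
\end{proof}

\end{document}
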